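\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{den}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The PME under superquadratic curvature: a short proof]{The porous medium equation under superquadratic negative curvature:\\ a short proof of the separable asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Muratori and V\'azquez proved that, on a Cartan-Hadamard manifold whose curvature diverges faster than quadratically, rescaled nonnegative solutions of the Porous Medium Equation converge uniformly to the minimal solution of a sublinear elliptic equation. They also found the sharp decay and a uniqueness class for that solution. We give a short proof of these results, under the same hypotheses and with the same constants. It uses two explicit barriers, a touching argument and a time average. It needs no model manifolds, no duality method and no H\"older regularity for degenerate parabolic equations.

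The same barriers give the known space-time bounds and, in addition, the exact constant in the propagation law of the free boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of the porous medium equation (PME)
\begin{equation}\label{pme}
\begin{cases}
u_t=\Delta u^m & \text{in } M\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in } M,
\end{cases}
\end{equation}
with $m>1$ and bounded $u_0\ge0$. Here $M$ is a Cartan-Hadamard manifold of dimension $n\ge2$, and $r$ denotes the distance from a fixed pole $o$. Throughout, we write
\[
\sigma:=\frac1{m-1},\qquad\text{so that } m\sigma=1+\sigma .
\]

V\'azquez \cite{V15} treated the hyperbolic space. Grillo, Muratori and V\'azquez then considered curvatures of order $-r^{2\mu}$, for $\mu\le1$ in \cite{GMV17} and for $\mu>1$ in \cite{GMV}; see \cite{Mu} for a survey. The main result of \cite{GMV}, formed by Theorems 2.2 and 2.4 there, is that for $\mu>1$ the equation
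\begin{equation}\label{ell}
-\Delta v^m=\sigma v\quad\text{in } M
\end{equation}
has a minimal positive solution $v$, with an explicit decay at infinity, and that $t^\sigma u(t)\to v$ uniformly. Solutions thus behave as they do in a bounded Euclidean domain \cite{AP,V04}.

\medskip
\noindent{\bf The new proof.} The only earlier proof known to us is that of \cite{GMV}. It has three substantial steps, and we replace each of them.

\noindent$\bullet$ \emph{Sharp decay.} In \cite{GMV}, $v$ is built from sublinear Dirichlet problems. The sharp constant is then reached by passing to a model manifold and iterating an integral equation. We write down a global supersolution whose constant is already arbitrarily close to the sharp one (Lemma \ref{barriers}).

\noindent$\bullet$ \emph{Elliptic comparison.} In \cite{GMV} this is deduced from a parabolic comparison principle, proved by duality and Green function estimates. We obtain it from the strong maximum principle at a single point (Lemma \ref{comparison}).

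\noindent$\bullet$ \emph{Uniform convergence.} In \cite{GMV} this rests on the H\"older regularity theory of the PME. We use instead that $t^\sigma\int_t^{2t}u^m\,ds$ has bounded Laplacian, so the gradient estimate for Poisson's equation suffices (Lemma \ref{flow}). The same lemma constructs $v$.

The proof is complete at the end of Section \ref{proofs}. Section \ref{further} gives short proofs of the remaining results of \cite{GMV} on manifolds, and determines the propagation constant left open in \cite[Section 5]{GMV}. We do not discuss the weighted Euclidean application of \cite[Section 4]{GMV}.

\medskip
\noindent{\bf Earlier ideas used here.} The power-type profiles in our barriers come from \cite{GMV}; we add an exponential term and move the front by Darcy's law. The substitution $v\mapsto v^{m-1}$ for sublinear equations is used in \cite{BK,GV}, and energy proofs of comparison for such equations can be found in \cite{BO,BPZ}. The monotonicity of $t^\sigma u$ is due to B\'enilan and Crandall \cite{BC}. Constructing the stationary profile through the flow is an established device \cite{V04,BSV}. Bonforte and V\'azquez \cite{BV} used that monotonicity to compare point values of $u^m$ with its time integrals.

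\section{Preliminaries and statements of the results}

Let $B_k$ be the ball of radius $k$ about $o$. Let $\mathrm K_\omega$ be the sectional curvature of a plane $\omega$ containing $\nabla r$, and let $\mathrm{Ric}_o=\mathrm{Ric}(\nabla r,\nabla r)$. The curvature conditions are
\begin{align}
\mathrm K_\omega&\le-Q_1r^{2\mu_1}&&\text{in } M\setminus B_R,\label{K}\\
\mathrm{Ric}_o&\ge-(n-1)Q_2r^{2\mu_2}&&\text{in } M\setminus B_R,\label{Ric}
\end{align}
with $\mu_i>1$ and $Q_i,R>0$. We set
\[
A_i:=\frac1{(\mu_i-1)(n-1)\sqrt{Q_i}},\qquad i=1,2.
\]
Limits as $r\to\infty$ are uniform in the direction. For measurable functions, limits and suprema are essential ones.

\begin{den}\rm
A locally bounded $v\ge0$ is a supersolution of \eqref{ell} if $-\Delta v^m\ge\sigma v$ in distributions. A bounded $u$ is a supersolution of \eqref{pme} if
\[
-\int_0^\infty\!\!\int_M u\,\varphi_t\ge\int_0^\infty\!\!\int_M u^m\Delta\varphi+\int_M u_0\,\varphi(\cdot,0)
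\]
for all nonnegative $\varphi\in C_c^\infty(M\times[0,\infty))$, where $u^m:=|u|^{m-1}u$. Subsolutions satisfy the opposite inequalities, and solutions satisfy both.
\end{den}

We take the following classical facts for granted.

\noindent$\bullet$ \emph{Linear elliptic theory} \cite{GT,Sj}. Let $w$ be locally bounded. If the distribution $\Delta w$ is locally bounded below, then $w$ has an upper semicontinuous representative, which at every point is the limit of its averages over small balls. If $\Delta w\ge0$, this representative obeys the strong maximum principle. A family of functions with $w$ and $\Delta w$ uniformly bounded is equi-Lipschitz on compact subsets.

\noindent$\bullet$ \emph{The PME in a ball} \cite[Chapters 5, 6 and 11]{V07}. The problem in $B_k$ with datum $u_0$ and zero boundary values has a unique weak solution $u_k\in C([0,\infty);L^1(B_k))$. Weak sub- and supersolutions that are ordered on the parabolic boundary are ordered inside. The functions $u_k$ increase with $k$, and their limit $u$ is the smallest nonnegative bounded solution of \eqref{pme}. As in \cite{GMV}, it is called the \emph{minimal solution}.

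\subsection{Statements of the main results}

\begin{thm}\label{thm-ell}
Assume \eqref{K}.

\noindent(i) Equation \eqref{ell} has a minimal positive solution $v$. It is smooth and bounded, and
\begin{equation}\label{up}
\limsup_{r\to\infty}r^{\sigma(\mu_1-1)}v\le(A_1/m)^\sigma .
\end{equation}

\noindent(ii) Let $\overline v$ be a positive bounded supersolution and $\underline v$ a nonnegative bounded subsolution of \eqref{ell}. If
\begin{equation}\label{infty}
\liminf_{r\to\infty}\,(\overline v-\underline v)\ge0,
\end{equation}
then $\overline v\ge\underline v$ a.e. In particular, $v$ is the only nontrivial nonnegative bounded solution that vanishes at infinity. For each $\alpha>0$ there is exactly one positive bounded solution $v_\alpha$ that tends to $\alpha$ at infinity.

\noindent(iii) If \eqref{Ric} holds too, then
\begin{equation}\label{low}
\liminf_{r\to\infty}r^{\sigma(\mu_2-1)}v\ge(A_2/m)^\sigma .
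\end{equation}
Hence both constants are attained when $\mu_1=\mu_2$ and $Q_1=Q_2$, for instance on model manifolds where \eqref{K} and \eqref{Ric} are equalities.
\end{thm}

\begin{thm}\label{thm-conv}
Assume \eqref{K}, and let $u$ be the minimal solution of \eqref{pme} with $0\le u_0\in L^\infty(M)$, $u_0\not\equiv0$. Then
\[
\lim_{t\to\infty}\|t^\sigma u(t)-v\|_{L^\infty(M)}=0\qquad\text{and}\qquad u(t)\le t^{-\sigma}v\quad\text{for all } t>0.
\]
In particular $\|u(t)\|_\infty\le\|v\|_\infty t^{-\sigma}$, whatever $u_0$ is.
\end{thm}

The next two statements are complements, and are not used in proving the two above. The first is \cite[Theorem 2.5]{GMV}; it requires neither \eqref{K} nor \eqref{Ric}.

\begin{thm}\label{thm-par}
Let $\overline u$ and $\underline u$ be a bounded supersolution and a bounded subsolution of \eqref{pme}, with bounded data $\overline u_0\ge\underline u_0$ of any sign. If
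\begin{equation}\label{par-infty}
\liminf_{r\to\infty}\int_s^t(\overline u^m-\underline u^m)\,d\tau\ge0\qquad\text{whenever } 0<s<t,
\end{equation}
then $\overline u\ge\underline u$ a.e. In particular, if $u_0\ge0$, a bounded solution such that $\int_s^tu^m\,d\tau$ vanishes at infinity for all $0<s<t$ is the minimal one.
\end{thm}

The second contains \cite[Theorems 2.8 and 2.9]{GMV}. Let $\overline{\mathsf R}(t)$ be the radius of the smallest ball about $o$ containing the support of $u(t)$, and $\underline{\mathsf R}(t)$ that of the largest one contained in it. For positive constants $C_i,r_i,\gamma_i$, put
\[
\mathcal B_i:=\frac{C_i}{(t+e)^\sigma}\left[(r+r_i)^{1-\mu_i}-\gamma_i\,[\log(t+e)]^{-\frac{\mu_i-1}{\mu_i+1}}\right]_+^\sigma .
\]

\begin{thm}\label{thm-front}
Let $u$ be the minimal solution with a bounded, compactly supported datum $u_0\ge0$, $u_0\not\equiv0$.

\noindent(i) Under \eqref{K}, $u\le\mathcal B_1$ a.e., with constants depending on $n,m,\mu_1,Q_1,R,u_0$, and
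\[
\limsup_{t\to\infty}\frac{\overline{\mathsf R}(t)^{\mu_1+1}}{\log t}\le\frac{\mu_1+1}{(m-1)(n-1)\sqrt{Q_1}} .
\]

\noindent(ii) Under \eqref{Ric}, $u\ge\mathcal B_2$ a.e., with constants depending on $n,m,\mu_2,Q_2,R,u_0$ and on the metric in a bounded set. Hence $\liminf_{t\to\infty}t^\sigma\|u(t)\|_\infty>0$. Moreover,
\[
\liminf_{t\to\infty}\frac{\underline{\mathsf R}(t)^{\mu_2+1}}{\log t}\ge\frac{\mu_2+1}{(m-1)(n-1)\sqrt{Q_2}} .
\]
\end{thm}

\section{Proofs of the main results}\label{proofs}

The curvature conditions enter only through the following form of the standard Riccati comparison.

\begin{lem}\label{geo}
Under \eqref{K},
\[
\inf_{M\setminus\{o\}}\Delta r>0\qquad\text{and}\qquad\liminf_{r\to\infty}r^{-\mu_1}\Delta r\ge(n-1)\sqrt{Q_1}.
\]
Under \eqref{Ric}, $\limsup_{r\to\infty}r^{-\mu_2}\Delta r\le(n-1)\sqrt{Q_2}$.
\end{lem}

\begin{proof}
Let $S$ be the Hessian of $r$ on $\nabla r^\perp$, so that $\Delta r=\operatorname{tr}S$. On a Cartan-Hadamard manifold $S\ge1/r$. If $X\perp\nabla r$ is a parallel unit field along a ray from $o$, the Riccati equation reads
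\[
\langle SX,X\rangle'=-|SX|^2-\mathrm K(\nabla r,X).
\]

Assume \eqref{K} and let $0<c<\sqrt{Q_1}$. For large $r_0\ge R$, the function $y=c\,(r^{\mu_1}-r_0^{\mu_1})$ satisfies $y'+y^2<Q_1r^{2\mu_1}$ on $[r_0,\infty)$. We have $S>y$ at $r_0$. At a first point where this fails, $SX=yX$ for some $X$, and there
\[
(\langle SX,X\rangle-y)'\ge-y^2+Q_1r^{2\mu_1}-y'>0.
\]
This is impossible at the first zero of a positive function. So $\Delta r\ge(n-1)\max\{1/r,y\}$ for $r\ge r_0$. Together with $\Delta r\ge(n-1)/r$, this gives the first two claims.

Assume \eqref{Ric}. Taking traces, $H=\Delta r/(n-1)$ satisfies $H'+H^2\le Q_2r^{2\mu_2}$ for $r\ge R$. Thus $H$ decreases along rays wherever it exceeds $\sqrt{Q_2}\,r^{\mu_2}$. Hence $H\le\max\{\sqrt{Q_2}\,r^{\mu_2},\max_{\partial B_R}H\}$ for $r\ge R$.
\end{proof}

\subsection{The elliptic equation: barriers}

Write a positive function as $V=(P/m)^\sigma$. Then $\nabla V^m=\sigma V\nabla P$, and therefore
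\begin{equation}\label{pressure}
-\Delta V^m-\sigma V=\sigma V\Big(-\Delta P-1-\sigma\frac{|\nabla P|^2}{P}\Big).
\end{equation}
Our functions $P$ are smooth functions of $r\in[0,\infty)$. Since $n\ge2$, a corner at $o$ contributes no mass to the Laplacian, so it suffices to compute in $M\setminus\{o\}$.

\begin{lem}\label{barriers}
(i) Assume \eqref{K}, and let $\mu=\mu_1$ and $A>A_1$. There are $\delta,\rho>0$ such that, for all large $b$, the function
\[
P=A(r+\rho)^{1-\mu}+b\,e^{-\delta r}
\]
satisfies
\begin{equation}\label{super}
|P'|\le\delta P,\qquad P''\le\delta|P'|,\qquad-\Delta P\ge1+2\sigma\delta|P'| .
\end{equation}
In particular, $(P/m)^\sigma$ is a supersolution of \eqref{ell}.

\noindent(ii) Assume \eqref{Ric}, and let $\mu=\mu_2$ and $0<A<A_2$. There are $\rho>0$ and $\theta<1$ such that
\[
P=A(r^2+\rho^2)^{\frac{1-\mu}2}
\]
satisfies $-\Delta P\le\theta$. In particular, $(P/m)^\sigma$ is a subsolution of \eqref{ell}.
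\end{lem}

\begin{proof}
(i) Take $\delta$ so small that $D:=\Delta r-(1+2\sigma)\delta$ has positive infimum, and put $\rho=\mu/\delta$. Both summands of $P$ are decreasing and satisfy the first two inequalities in \eqref{super}, so $P$ does too. Since $-\Delta P=|P'|\Delta r-P''$, we get
\[
-\Delta P-2\sigma\delta|P'|\ge|P'|D=A(\mu-1)(r+\rho)^{-\mu}D+b\,\delta e^{-\delta r}D .
\]
Both terms on the right are positive. By Lemma \ref{geo}, the first has lower limit at least $A/A_1>1$, so it exceeds $1$ outside a ball independent of $b$. Inside that ball the second exceeds $1$ once $b$ is large. This proves \eqref{super}. As $|\nabla P|^2/P\le\delta|P'|$, the right side of \eqref{pressure} is nonnegative.

(ii) Fix $\theta\in(A/A_2,1)$. The function $\Delta(r^2/2)=1+r\Delta r$ is smooth, so Lemma \ref{geo} gives $A(\mu-1)\Delta(r^2/2)\le\theta r^{\mu+1}+C$ on $M$ for some $C>0$. Choose $\rho$ with $\theta\rho^{\mu+1}=C$. Since $P$ is a convex function of $r^2/2$,
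\[
-\Delta P\le\frac{A(\mu-1)\Delta(r^2/2)}{(r^2+\rho^2)^{\frac{\mu+1}2}}\le\theta\,\frac{r^{\mu+1}+\rho^{\mu+1}}{(r^2+\rho^2)^{\frac{\mu+1}2}}\le\theta .
\]
The right side of \eqref{pressure} is then negative.
\end{proof}

\subsection{The elliptic comparison principle}

No curvature bound is needed here.

\begin{lem}\label{comparison}
Let $\overline v\not\equiv0$ be a supersolution and $\underline v$ a bounded subsolution of \eqref{ell}, and assume \eqref{infty}. Then $\underline v\le\overline v$ a.e.
\end{lem}

\begin{proof}
Take the upper semicontinuous representative of $\underline v^m$ and the lower semicontinuous one of $\overline v^m$. The latter is superharmonic and nontrivial, hence positive everywhere. Since $\underline v$ is bounded, \eqref{infty} gives $\limsup_{r\to\infty}(\underline v^m-\overline v^m)\le0$. This holds pointwise, because the representatives are limits of averages.

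Suppose the claim is false. Then, for some $\lambda>1$, the upper semicontinuous function $\underline v^{m-1}-\lambda\overline v^{m-1}$ is positive somewhere. Its upper limit at infinity is at most $0$, so it attains a maximum $c>0$ at some point $x_0$. In other words,
\[
\underline v^m\le\Phi(\overline v^m)\quad\text{with equality at } x_0,\qquad\Phi(s):=\big(\lambda s^{\frac{m-1}m}+c\big)^{\frac m{m-1}} .
\]
The derivative $\Phi'(s)=\lambda(\Phi(s)/s)^{1/m}$ is decreasing, so $\Phi$ lies below its tangent at $\overline v^m(x_0)$. That tangent has slope $\beta=\lambda\underline v(x_0)/\overline v(x_0)$. Therefore $z:=\underline v^m-\beta\overline v^m$ has a maximum at $x_0$. On the other hand,
\[
\Delta z\ge\sigma(\beta\overline v-\underline v).
\]
The right side is lower semicontinuous and equals $\sigma(\lambda-1)\underline v(x_0)>0$ at $x_0$. So $z$ is strictly subharmonic near $x_0$, which contradicts the strong maximum principle.
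\end{proof}

\subsection{Existence and asymptotics}

The next lemma is stated on balls as well, for later use.

\begin{lem}\label{flow}
Let $\Omega=M$ and $U=t^\sigma u$, where $u$ is the minimal solution, or let $\Omega=B_k$ and $U=t^\sigma u_k$. Assume $u_0\not\equiv0$ in $\Omega$. Let $V$ be a bounded supersolution of \eqref{ell} in $\Omega$ which, on bounded sets, is Lipschitz and bounded away from zero. Then $U(t)$ increases as $t\to\infty$ to a smooth solution $v$ of \eqref{ell} in $\Omega$ with $0<v\le V$. The convergence is uniform on compact subsets of $\Omega$.
\end{lem}

\begin{proof}
Compare $u_k$ with two functions on $B_k\subset\Omega$. The first is the supersolution $(t+t_0)^{-\sigma}V$, which lies above $u_0$ at $t=0$ if $t_0$ is small. The second is $\lambda u_k(x,\lambda^{m-1}t)$ with $\lambda>1$, which is the solution with datum $\lambda u_0\ge u_0$. We find that $t^\sigma u_k\le V$ and that $t^\sigma u_k$ is nondecreasing in $t$. Both properties pass to the limit $k\to\infty$. So $U(t)$ increases, in $L^1_{\rm loc}(\Omega)$, to some $v\le V$. Moreover $v\not\equiv0$, since $u_k(t)\to u_0$ in $L^1(B_k)$ as $t\to0$.

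Now set
\[
w_t:=t^\sigma\int_t^{2t}\big(s^{-\sigma}U(s)\big)^m\,ds,\qquad\kappa:=t^\sigma\int_t^{2t}s^{-1-\sigma}\,ds=\frac{1-2^{-\sigma}}\sigma .
\]
Monotonicity, and the PME integrated over $(t,2t)$, give respectively
\begin{equation}\label{average}
\kappa\,U(t)^m\le w_t\le\kappa\,U(2t)^m,\qquad\Delta w_t=2^{-\sigma}U(2t)-U(t).
\end{equation}
Hence $w_t\to\kappa v^m$ and $\Delta w_t\to-\kappa\sigma v$ in $L^1_{\rm loc}$, so $v$ solves \eqref{ell}. It is positive by the strong maximum principle, and then smooth by elliptic regularity.

By \eqref{average}, $w_t$ and $\Delta w_t$ are bounded uniformly in $t$. The functions $w_t$ are thus locally equi-Lipschitz, and converge to $\kappa v^m$ locally uniformly. Since $w_t/\kappa\le U(2t)^m\le v^m$, the convergence of $U$ is locally uniform too.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-ell} and \ref{thm-conv}]
Fix any bounded $u_0\ge0$, $u_0\not\equiv0$. Apply Lemma \ref{flow} on $M$ with the supersolutions of Lemma \ref{barriers}(i). Then $t^\sigma u$ increases to a smooth positive solution $v$, which lies below each of these supersolutions. Letting $A\downarrow A_1$ gives \eqref{up}. In particular $v$ vanishes at infinity. Since $0\le t^\sigma u\le v$, the convergence is uniform on all of $M$.

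As $v$ vanishes at infinity, Lemma \ref{comparison} places it below every nontrivial supersolution, and above every bounded subsolution that vanishes at infinity. So $v$ is minimal, it is unique in the stated class, and it does not depend on $u_0$. Under \eqref{Ric} it lies above the subsolutions of Lemma \ref{barriers}(ii), and letting $A\uparrow A_2$ gives \eqref{low}.

The comparison statement in (ii) and the uniqueness of $v_\alpha$ are contained in Lemma \ref{comparison}. It remains to construct $v_\alpha$. Let $P$ be as in Lemma \ref{barriers}(i), so that $-\Delta P\ge1$. For bounded $f\ge0$, the solutions of $-\Delta\phi=f$ in $B_k$ with zero boundary values increase to a solution $Gf\le\|f\|_\infty P$ on $M$, and $G$ preserves order. Choose $L>0$ with $\alpha^m+\sigma L^{1/m}\|P\|_\infty\le L$, and set
\[
h_0=\alpha^m,\qquad h_{j+1}=\alpha^m+\sigma\,G\big(h_j^{1/m}\big).
\]
By induction, $\alpha^m\le h_j\le h_{j+1}\le\alpha^m+\sigma L^{1/m}P\le L$. The limit $h$ solves $-\Delta h=\sigma h^{1/m}$ and tends to $\alpha^m$ at infinity. Take $v_\alpha=h^{1/m}$.
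\end{proof}

\section{Pointwise estimates and parabolic uniqueness}\label{further}

\subsection{Moving fronts}

\begin{proof}[Proof of Theorem \ref{thm-front}]
Let $P$ be either function of Lemma \ref{barriers}. Given $t_0,\xi_0>0$, define a front $\xi(t)$ by Darcy's law
\[
(t+t_0)\,\xi'=\sigma|P'(\xi)|,\qquad\xi(0)=\xi_0 .
\]
Then $\xi\uparrow\infty$. Since $|P'(s)|\sim A(\mu-1)s^{-\mu}$ as $s\to\infty$,
\begin{equation}\label{speed}
\lim_{t\to\infty}\frac{\xi(t)^{\mu+1}}{\log t}=\sigma A(\mu^2-1).
\end{equation}
For $A=A_i$ the right side is the constant in the statement. Put
\[
Z:=(p/m)^\sigma,\qquad p:=\frac{[P(r)-P(\xi(t))]_+}{t+t_0} .
\]
Both $Z$ and $\nabla Z^m=\sigma Z\nabla p$ vanish continuously at $r=\xi$, so the front contributes no singular term to $Z_t-\Delta Z^m$. For $r<\xi$ this expression has the sign of
\[
\mathcal E:=(t+t_0)^2\big(p_t-p\Delta p-\sigma|\nabla p|^2\big)=\big(P(r)-P(\xi)\big)(-\Delta P-1)-\sigma\big(P'(r)^2-P'(\xi)^2\big).
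\]

(i) Integrating $P''\le\delta|P'|$ over $(r,\xi)$ gives $|P'(r)|-|P'(\xi)|\le\delta\,(P(r)-P(\xi))$. Hence
\[
P'(r)^2-P'(\xi)^2\le2\delta|P'(r)|\big(P(r)-P(\xi)\big),
\]
and $\mathcal E\ge0$ by \eqref{super}. Take $t_0=e$. Choose $b$, and then $\xi_0$, so large that $Z(\cdot,0)\ge u_0$. Comparison on balls gives $u\le Z$, so $\overline{\mathsf R}\le\xi$. The bound on $\overline{\mathsf R}$ follows from \eqref{speed} as $A\downarrow A_1$. For $A=2A_1$ we have
\[
P(r)\le C(r+\rho)^{1-\mu},\qquad P(\xi(t))\ge C^{-1}[\log(t+e)]^{-\frac{\mu-1}{\mu+1}}
\]
with some $C$, and this gives $u\le\mathcal B_1$. The lower bounds on $\Delta r$ found in Lemma \ref{geo} involve only $n,\mu_1,Q_1,R$, so the constants depend only on the stated quantities.

(ii) Now $-\Delta P\le\theta<1$, and $|P'|$ decreases on $[\rho,\infty)$. Take $\xi_0>\rho$ so large that
\[
\sigma P'(s)^2\le(1-\theta)\big(P(\rho)-P(s)\big)\qquad\text{for all } s\ge\xi_0 .
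\]
Then $\mathcal E\le0$. Indeed, for $\rho\le r<\xi$ both of its terms are nonpositive, and for $r<\rho$ the last inequality applies.

Choose $k>\xi_0$ with $u_0\not\equiv0$ in $B_k$. Since $\Delta r^2\ge2n$, the function $[L(k^2+1-r^2)]^{1/m}$ is a supersolution of \eqref{ell} in $B_k$ for large $L$. By Lemma \ref{flow} there is $T$ such that $u_k(T)$ has positive infimum on $B_{\xi_0}$. Hence $Z(\cdot,0)\le u_k(T)$ if $t_0$ is large. Comparison on large balls gives $u(\cdot,T+t)\ge Z(\cdot,t)$ for $t\ge0$. The bound on $\underline{\mathsf R}$ follows from \eqref{speed} as $A\uparrow A_2$. For $A=A_2/2$ and large $t$ we have
\[
P(r)\ge A(r+\rho)^{1-\mu},\qquad P(\xi(t-T))\le C[\log(t+e)]^{-\frac{\mu-1}{\mu+1}},
\]
so $u\ge\mathcal B_2$ for $t$ beyond some $T'$. Increasing $\gamma_2$ makes $\mathcal B_2$ vanish for $t\le T'$.
\end{proof}

\subsection{The parabolic comparison principle}

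For this result we keep the duality method of \cite{BCP}, as \cite{GMV} does. The boundary term is treated differently: an integration by parts in time and a flux identity replace the Green function estimates.

\begin{proof}[Proof of Theorem \ref{thm-par}]
Put $z=\underline u-\overline u$ and $f=\underline u^m-\overline u^m=az$, with $0\le a\in L^\infty$. Fix a Lebesgue point $T$ of $t\mapsto z(t)\in L^1_{\rm loc}(M)$, and consider the Skorokhod reflection
\[
E(x,t):=\max_{0\le s\le t}\int_s^tf(x,\tau)\,d\tau .
\]
It is nonnegative and Lipschitz in $t$, with $E(\cdot,0)=0$. Also $E_t\ge f$, because $E-\int_0^tf$ is nondecreasing. Since $f$ is bounded, applying \eqref{par-infty} to the points of a fine finite grid in $(0,T]$ shows that
\[
\varepsilon(\ell):=\sup_{r>\ell-1,\ t\le T}E\to0\qquad\text{as }\ell\to\infty .
\]

Let $B=B_\ell$, with outer normal $\nu$. For a.e.\ $\ell$, every smooth $\varphi\ge0$ on $\overline B\times[0,T]$ that vanishes on $\partial B$ satisfies Green's inequality
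\begin{equation}\label{green}
\int_Bz(T)\varphi(T)\le\int_0^T\!\!\int_Bz\,(\varphi_t+a\Delta\varphi)-\int_0^T\!\!\int_{\partial B}f\,\partial_\nu\varphi .
\end{equation}
To see this, take $\ell$ to be a Lebesgue point of $f$ as an $L^1(\mathbb S^{n-1}\times(0,T))$-valued function of $r$. Test with $\varphi\,\chi((\ell-r)/h)$, where $\chi$ is a smooth step from $0$ to $1$ inside $(0,1)$, and let $h\to0$.

Fix $0\le\zeta\in C_c^\infty(M)$ and write $\Delta\zeta=g_1-g_2$ with $0\le g_i\in C_c^\infty(M)$. Let $B$ contain the supports of these three functions. Choose smooth $a_j>0$ with $\int_0^T\!\int_B(a-a_j)^2/a_j\to0$, by adding $1/j$ to a smooth nonnegative function within $1/j$ of $a$ in $L^2$. In \eqref{green} use the solution of
\[
\varphi_t+a_j\Delta\varphi=0,\qquad\varphi|_{\partial B}=0,\qquad\varphi(T)=\zeta .
\]
Multiplying by $\Delta\varphi$ gives $\int_0^T\!\int_Ba_j(\Delta\varphi)^2\le\frac12\int|\nabla\zeta|^2$. By Cauchy--Schwarz, the interior term $\int_0^T\!\int_Bz(a-a_j)\Delta\varphi$ tends to $0$ as $j\to\infty$.

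Since $\partial_\nu\varphi\le0$, $f\le E_t$, $E(\cdot,0)=0$ and $\partial_\nu\zeta=0$, the boundary term in \eqref{green} is at most
\[
-\int_0^T\!\!\int_{\partial B}E_t\,\partial_\nu\varphi=\int_0^T\!\!\int_{\partial B}E\,\partial_\nu\varphi_t\le\varepsilon(\ell)\int_0^T\!\!\int_{\partial B}|\partial_\nu(a_j\Delta\varphi)| .
\]
Now $\Delta\varphi=\eta_1-\eta_2$, where $\eta_i\ge0$ solves $\partial_t\eta_i+\Delta(a_j\eta_i)=0$ with zero boundary values and $\eta_i(T)=g_i$. As $\partial_\nu(a_j\eta_i)\le0$, integrating this equation gives
\[
\int_0^T\!\!\int_{\partial B}|\partial_\nu(a_j\eta_i)|=\int_Bg_i-\int_B\eta_i(0)\le\int_Mg_i .
\]
Letting $j\to\infty$, we obtain $\int z(T)\zeta\le\varepsilon(\ell)\int(g_1+g_2)$. Letting $\ell\to\infty$ gives $z(T)\le0$.

For the last assertion, comparison with $0$ shows that such a solution is nonnegative, so it lies above the minimal one. Comparison with the minimal solution gives the opposite inequality.
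\end{proof}

\section{Comments and extensions}

\noindent$\bullet$ Suppose $\mu_1=\mu_2=\mu$ and $Q_1=Q_2=Q$. Then Theorem \ref{thm-front} gives
\[
\underline{\mathsf R}(t)\sim\overline{\mathsf R}(t)\sim\left[\frac{(\mu+1)\log t}{(m-1)(n-1)\sqrt Q}\right]^{\frac1{\mu+1}},
\]
which identifies the constant asked for in \cite[Section 5]{GMV}.

\noindent$\bullet$ In the same situation Lemma \ref{geo} gives $\log\mathrm{Vol}(B_s)\sim(n-1)\sqrt Q\,s^{\mu+1}/(\mu+1)$, because $\Delta r$ is the logarithmic radial derivative of the volume density. The support of $u(t)$ therefore has volume $t^{\frac1{m-1}+o(1)}$. This is the exponent conjectured in \cite[Section 5]{GMV}. Our argument does not determine the lower-order corrections.

\begin{thebibliography}{99}

\bibitem{AP} D.~G. Aronson, L.~A. Peletier, \emph{Large time behaviour of solutions of the porous medium equation in bounded domains}, J. Differential Equations \textbf{39} (1981), 378--412.

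\bibitem{BC} P. B\'enilan, M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BCP} P. B\'enilan, M.~G. Crandall, M. Pierre, \emph{Solutions of the porous medium equation in $\mathbb R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. \textbf{33} (1984), 51--87.

\bibitem{BSV} M. Bonforte, Y. Sire, J.~L. V\'azquez, \emph{Existence, uniqueness and asymptotic behaviour for fractional porous medium equations on bounded domains}, arXiv:1404.6195.

\bibitem{BV} M. Bonforte, J.~L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 317--362.

\bibitem{BPZ} L. Brasco, F. Prinari, A.~C. Zagati, \emph{A comparison principle for the Lane-Emden equation and applications to geometric estimates}, arXiv:2111.09603.

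\bibitem{BK} H. Brezis, S. Kamin, \emph{Sublinear elliptic equations in $\mathbb R^n$}, Manuscripta Math. \textbf{74} (1992), 87--106.

\bibitem{BO} H. Brezis, L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger, ``Elliptic Partial Differential Equations of Second Order'', 2nd ed., Springer, Berlin, 1983.

\bibitem{GV} A. Grigor'yan, I. Verbitsky, \emph{Pointwise estimates of solutions to semilinear elliptic equations and inequalities}, arXiv:1511.03188.

\bibitem{GMV17} G. Grillo, M. Muratori, J.~L. V\'azquez, \emph{The porous medium equation on Riemannian manifolds with negative curvature. The large-time behaviour}, Adv. Math. \textbf{314} (2017), 328--377.

\bibitem{GMV} G. Grillo, M. Muratori, J.~L. V\'azquez, \emph{The porous medium equation on Riemannian manifolds with negative curvature: the superquadratic case}, Math. Ann. \textbf{373} (2019), 119--153. Numbering follows arXiv:1710.06399.

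\bibitem{Mu} M. Muratori, \emph{Some recent advances in nonlinear diffusion on negatively-curved Riemannian manifolds: from barriers to smoothing effects}, Boll. Unione Mat. Ital. \textbf{14} (2021), 69--97.

\bibitem{Sj} P. Sj\"ogren, \emph{On the adjoint of an elliptic linear differential operator and its potential theory}, Ark. Mat. \textbf{11} (1973), 153--165.

\bibitem{V04} J.~L. V\'azquez, \emph{The Dirichlet problem for the porous medium equation in bounded domains. Asymptotic behavior}, Monatsh. Math. \textbf{142} (2004), 81--111.

\bibitem{V07} J.~L. V\'azquez, ``The Porous Medium Equation. Mathematical Theory'', Oxford University Press, Oxford, 2007.

\bibitem{V15} J.~L. V\'azquez, \emph{Fundamental solution and long time behavior of the porous medium equation in hyperbolic space}, J. Math. Pures Appl. \textbf{104} (2015), 454--484.

\end{thebibliography}
\end{document}
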